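\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[T1]{fontenc}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defns}[thm]{Definitions}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\tP}{\tilde P}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\tr}{tr}

\title[Nilpotent extensions of Markov chains]
{Spectral gap and local limit theorem for nilpotent extensions of Markov chains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $S_n=g_1\cdots g_n$ be a random walk on a compactly generated nilpotent locally compact group $G$, driven by a Markov chain with a spectral gap in $L^2$. For $G=\R^d$ and bounded centered increments, Conze and Guivarc'h obtained a local limit theorem, a recurrence criterion and the Liouville property. We prove these results for every such $G$, for centered increments with a second moment. No regularity is assumed, and aperiodicity is required only of the abelianized walk. More generally, convergence in law under dilations to a non degenerate limit implies its local form. The main tool is a transfer of norm estimates from the characters of $G$ to its irreducible representations. An example shows that no fixed moment can replace the centering.
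\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Let $(X,\nu)$ be a standard probability space and let $G$ be a second countable, compactly generated, nilpotent locally compact group. We consider a process $x_0,(g_1,x_1),(g_2,x_2),\dots$, with $x_k\in X$ and $g_k\in G$, such that the law of $(g_k,x_k)$ given the past is a fixed measurable function of $x_{k-1}$. Each $x_k$ is assumed to have law $\nu$. We put $S_n=g_1\cdots g_n$ and define Markov operators on $X$ and on $X\times G$ by
$$P\varphi(x)=\E_x\,\varphi(x_1),\qquad \tP F(x,z)=\E_x\,F(x_1,zg_1).$$

The basic example comes from a $\nu$-preserving action of a countable group $\Gamma$, a sequence $(a_k)$ of i.i.d.\ elements of $\Gamma$ and a measurable displacement $c$ with values in $G$. One takes $x_k=a_kx_{k-1}$ and $g_k=c(a_k,x_{k-1})$.

\begin{defns}
Property (SG) means that the norm $\theta_n$ of $P^n$ on $L^2_0(X,\nu)$ tends to $0$. Property (AP) means that there are no non trivial character $\chi$ of $G$, constant $\omega\in\T$ and measurable $d:X\to\T$ with
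$$\chi(g_1)\,d(x_1)=\omega\, d(x_0)\quad\text{a.s.}$$
The walk is {\it centered} if $\E\,\ell(g_1)=0$ for every continuous homomorphism $\ell:G\to\R$.
\end{defns}

Conze and Guivarc'h (\cite{CG11}, Theorem 3.6) treat the basic example with $G=\R^d$ and a bounded centered displacement. From (SG) and (AP) they deduce the local limit theorem, recurrence and ergodicity for $d\le2$, transience for $d\ge3$, and the constancy of the bounded $\tP$-harmonic functions. Still on $\R^d$, the local theorem under (SG) and a second moment is due to Herv\'e and P\`ene \cite{HP10} and to Ferr\'e, Herv\'e and Ledoux \cite{FHL12}.

Our purpose is to obtain all these conclusions for any $G$ as above. Let $Q$ be the degree of growth of $G$. If (SG) and (AP) hold and the walk is centered with a second moment, Theorem \ref{main} gives in particular a constant $c>0$ such that
$$\lim_n n^{Q/2}\,\E\,[\alpha(x_0)\varphi(x_n)f(S_n)]=c\,\nu(\alpha)\nu(\varphi)\int_Gf$$
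for $\alpha,\varphi\in L^2(X)$ and $f\in C_c(G)$. The theorem also covers heavy tails. As in Stone's theorem on $\R^d$ \cite{St65}, the local statement follows from the convergence in law.

For non abelian $G$, most of the earlier work concerns independent increments. See Alexopoulos \cite{Al02} for discrete groups, Breuillard \cite{Br05} and Diaconis and Hough \cite{DH15} for the Heisenberg group, Hough \cite{Ho19} for simply connected Lie groups, and \cite{CKSWZ} for stable-like walks on discrete groups. B\'enard and Breuillard \cite{BB2} treat simply connected groups with any drift. In the centered case they need a moment of order greater than $Q+2$. Heat kernels on nilpotent coverings are studied in \cite{Ka26}, and certain virtually abelian extensions of Gibbs--Markov maps in \cite{GT26}.

The usual way to control the central directions is to produce commutators, by exchanging increments or by following closed paths in $X$. Property (SG) provides neither. For a free action of a free group, distinct reduced words lead to distinct points, and the displacement is only measurable. We work instead with almost invariant vectors. From such a vector for a representation of $G$ we build two others, for representations of groups of smaller nilpotency class, and we show that one of them must be non trivial. This can be seen as a quantitative analogue of Parry's reduction to the torus factor (\cite{Pa69}; \cite{CG11}, Theorem 1.4). The use of $\pi\otimes\bar\pi$ is classical, and norm estimates for irreducible representations are also the basis of \cite{Br05}.

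Section \ref{S1} contains the statement of the main theorem. The norm estimates are proved in Section \ref{S2} and applied in Section \ref{S3}. In Section \ref{S4} we give examples, and we show that the theorem becomes false when a drift is allowed.

\section{Nilpotent extensions of a Markov chain}\label{S1}

{\bf Notations.} Let $G_1=G$, and let $G_{j+1}$ be the closed subgroup generated by the commutators of $G_j$ with $G$. Let $s\ge1$ be such that $G_{s+1}=\{e\}$, and put $A_j=G_j/G_{j+1}$. The letters $c,C$ denote positive constants which may change from line to line.

By the classical structure theory (Mal'cev; see \cite{Gu73}, \cite{Br14}), there is a continuous proper homomorphism $\iota$, with cocompact image, from $G$ to a simply connected nilpotent Lie group $N$. Let $(N_j)$ be the descending central series of $N$. The images of the $j$-fold commutators of $G$ span $N_j/N_{j+1}$. By descending induction, $\iota(G_j)$ is cocompact in $N_j$. Hence the induced maps $G/G_{j+1}\to N/N_{j+1}$ and $\iota_j:A_j\to N_j/N_{j+1}$ are again proper with cocompact image. We put
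$$d_j=\dim N_j/N_{j+1},\qquad Q=\sum_j j\,d_j.$$

We identify $N$ with its Lie algebra $\fn$ and choose Euclidean spaces $\fm_j$ with $\fn_j=\fm_j\oplus\fn_{j+1}$. For $\xi=\sum_j\xi^{(j)}$, $\xi^{(j)}\in\fm_j$, let
$$\delta_r\xi=\sum_j r^j\xi^{(j)},\qquad |\xi|=\max_j\|\xi^{(j)}\|^{1/j}.$$
For $z\in G$ we write $|z|=|\iota z|$, and $B(R)=\{z:|z|\le R\}$. At large scale $|z|$ is comparable with the word length \cite{Gu73}. The Campbell--Hausdorff formula gives a group law $\circ$ on $\fn$ such that
\begin{equation}\label{graded}
\lim_{r\to\infty}\delta_{1/r}(\delta_r\xi\cdot\delta_r\xi')=\xi\circ\xi'
\quad\text{uniformly on compact sets.}
\end{equation}
It also gives, for $k$ in a compact set,
\begin{equation}\label{triangle}
|zz'|\le C(1+|z|+|z'|),\qquad |tkt^{-1}|\le C(1+|t|)^{1-1/s}.
\end{equation}
For the last bound, note that the $\fm_j$-component of $\iota(tkt^{-1})$ is $O((1+|t|)^{j-1})$. By (\ref{graded}) and integration over the compact space $\iota(G)\backslash N$, the Haar measure of $G$ can be normalized so that
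\begin{equation}\label{haar}
\lim_{r\to\infty}r^{-Q}\int_G\Phi(\delta_{1/r}\iota z)\,dz=\int_\fn\Phi(\xi)\,d\xi,\qquad\Phi\in C_c(\fn).
\end{equation}
In particular $B(R)$ has measure $O(R^Q)$ for $R\ge1$. Likewise, the measure of $B(R)\cap G_s$ in $G_s$ is equivalent to $cR^{sd_s}$.

For a character $h\in\hat A_j$, let $|h|$ be the infimum of $1$ and of the norms of the linear forms $\lambda$ with $h=e^{i\lambda\circ\iota_j}$. The kernel of $\iota_j$ is compact, so the characters of this form make up an open subgroup of $\hat A_j$, locally parametrized by $\lambda$. Thus, for $a\in A_j$, $\rho>0$ and $\Lambda\subset\hat A_j$ compact,
\begin{equation}\label{char}
|h(a)-1|\le(2+\|\iota_ja\|)\,|h|,\qquad \int_\Lambda 1_{|h|\le\rho}\,dh\le C_\Lambda\,\rho^{d_j}.
\end{equation}

A {\it normalizing sequence} is a positive sequence $(r_n)$ which is regularly varying with positive index. We use only that $r_n\to\infty$, $r_{n+1}/r_n\to1$, $r_{\lfloor n/2\rfloor}\asymp r_n$, and $r_n/r_m\le C(n/m)^C$ for $m\le n$. We write $[z]_n=\delta_{1/r_n}\iota z$. A law on $\fn$ is {\it non degenerate} if its projection on $\fm_1$ is not carried by an affine hyperplane.

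\begin{thm}\label{main}
Assume (SG) and (AP). Let $\alpha,\varphi\in L^2(X)$ and $f\in C_c(G)$.

1) Without any further condition, for all $u,t\in G$ and $n\ge1$,
$$|\E\,[\alpha(x_0)\varphi(x_n)f(uS_nt)]|\le C_f\,n^{-Q/2}\|\alpha\|_2\|\varphi\|_2 .$$
In particular $S_n\to\infty$ a.s.\ if $Q\ge3$.

2) Suppose that, for some normalizing sequence, $[S_n]_n$ converges in law to a non degenerate law $\gamma$.

2a) The law $\gamma$ has a density $p\in C_0(\fn)$, and
$$r_n^Q\,\E\,[\alpha(x_0)\varphi(x_n)f(u^{-1}S_nt^{-1})]-\nu(\alpha)\nu(\varphi)\,p([ut]_n)\int_Gf\ \longrightarrow\ 0,$$
uniformly for $u\in G$ and $|t|\le r_n^{1+1/s}$.

2b) Every $H\in L^\infty(X\times G)$ with $\tP H=H$ is constant.

3) Suppose that $\E|g_1|^2<\infty$ and that the walk is centered.

3a) The hypothesis of 2) holds with $r_n=\sqrt n$. The law $\gamma$ is the law at time $1$ of the left invariant diffusion on $(\fn,\circ)$ with generator $\frac12\sum_aE_a^2+E_0$, for some basis $(E_a)_{a\ge1}$ of $\fm_1$ and some $E_0\in\fm_2$.

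3b) If $Q\le2$, the Markov shift of $\tP$ is conservative and ergodic. In particular $(S_n)$ is recurrent.
\end{thm}

The density in 3a) is known to be smooth and everywhere positive (see \cite{BB2}, Section 1.1).

\medskip
{\it Remarks.} 1) Property (AP) is necessary for 2a). If $(\chi,\omega,d)$ violates it, then $\bar d(x_0)d(x_n)\chi(S_n)=\omega^n$. Comparing 2a) for $(\bar d,d,\chi f)$ and for $(1,1,f)$ would give $|\nu(d)|^2|\int\chi f|=\int f$ for all $f\ge0$, which is impossible.

2) The exponent $2$ in 3) is optimal. For i.i.d.\ real variables with infinite variance, the concentration function of $S_n$ is $o(n^{-1/2})$ \cite{Es68}.

3) Ergodicity of $P$ cannot replace (SG). Let $(T_t)$ be a weakly mixing flow on $X$, let the $g_k$ be independent standard Gaussian variables, and put $x_k=T_{g_k}x_{k-1}$. Then (AP) holds, but $\sqrt{2\pi n}\,\E[\alpha(x_0)\varphi(x_n)f(S_n)]$ tends to $\int f(t)\,\nu(\alpha\cdot\varphi\circ T_t)\,dt$.

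\section{The spectral gap for twisted operators}\label{S2}

All representations are unitary, continuous and act on separable spaces. To a representation $\pi$ of $G$ on $\mathcal H$ we associate the contraction $P_\pi$ of $L^2(X,\mathcal H)$ with iterates
$$P_\pi^nF(x)=\E_x\,[\pi(S_n)F(x_n)].$$
For $F,F'\in L^2(X,\mathcal H)$ we put
$$\mathcal E_n^\pi(F,F')=\E\,\|\pi(S_n)F(x_n)-F'(x_0)\|^2
=\|F\|^2+\|F'\|^2-2\Re\langle P_\pi^nF,F'\rangle .$$
Then
\begin{equation}\label{energy}
\mathcal E_n^\pi(F,F')\ge(1-\|P_\pi^n\|)\,\|F\|^2,\qquad
\inf_{\|F\|=\|F'\|=1}\mathcal E_n^\pi(F,F')=2(1-\|P_\pi^n\|).
\end{equation}

\begin{defns}
We say that $\pi$ {\it lies over} $h\in\hat A_j$ if $\pi(z)=h(z)\,\mathrm{Id}$ for $z\in G_j$. A normalizing sequence satisfies $(H_j)$ if, for every compact $\Lambda\subset\hat A_j$ and every $\eps>0$, there is $c>0$ such that, for all large $n$,
$$\|P_\pi^n\|\le1-c\quad\text{whenever $\pi$ lies over some $h\in\Lambda$ with }|h|\ge\eps\, r_n^{-j}.$$
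The sequence is {\it admissible} if it satisfies $(H_1)$. This condition involves only the operators $P_\chi$, for $\chi$ a character of $G$.
\end{defns}

\subsection{Characters}

\begin{lem}\label{mixing}
Assume (SG). Let $U_n$ be random variables bounded by $1$. Suppose that for each $k$ there are functions $U_{n,k}$ of $g_{k+1},\dots,g_{n-k}$, bounded by $1$, with $U_n-U_{n,k}\to0$ in probability. Then, uniformly for $\|\alpha\|_2,\|\varphi\|_2\le1$,
$$\E\,[\alpha(x_0)\varphi(x_n)U_n]-\nu(\alpha)\nu(\varphi)\,\E\,U_n\longrightarrow0.$$
The same holds along any sequence of times tending to infinity.
\end{lem}

\begin{proof}
We have $\E[(|\alpha|1_{|\alpha|>M})(x_0)\,|\varphi|(x_n)]\le M^{-1}+\theta_n$, and similarly with the roles of $\alpha$ and $\varphi$ exchanged. So the error made in replacing $U_n$ by $U_{n,k}$ is at most $M^2\E|U_n-U_{n,k}|+4(M^{-1}+\theta_n)$ for every $M$. Hence it tends to $0$. By the Markov property,
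\begin{align*}
\E\,[\alpha(x_0)\varphi(x_n)U_{n,k}]&=\E\,[P^{*k}\alpha(x_k)\,P^k\varphi(x_{n-k})\,U_{n,k}]\\
&=\nu(\alpha)\nu(\varphi)\,\E\,U_{n,k}+O(\theta_k).
\end{align*}
We let $n$, and then $k$, tend to infinity.
\end{proof}

Step a) below corresponds to Proposition 3.9 of \cite{CG11}. Step b) uses a Doeblin--Fortet inequality, as in \cite{HP10}.

\begin{prop}\label{abelian}
Assume (SG) and (AP). Then $(\sqrt n)$ is admissible. So is every normalizing sequence for which $[S_n]_n$ converges in law to a non degenerate law $\gamma$.
\end{prop}

\begin{proof}
a) {\it For $\chi\ne1$, the spectral radius of $P_\chi$ is less than $1$.} Since $I-P$ is invertible on $L^2_0(X)$, we have
\begin{equation}\label{poincare}
\|\psi-\nu(\psi)\|_2\le C\|\psi-P\psi\|_2\le C\|\psi(x_1)-\psi(x_0)\|_2 .
\end{equation}
A spectral value $\omega$ of modulus $1$ lies on the boundary of the spectrum, so it is an approximate eigenvalue. There would then be unit vectors $F_k$ with $\|\chi(g_1)F_k(x_1)-\omega F_k(x_0)\|_2\to0$. By (\ref{poincare}), $|F_k|\to1$ in $L^2$, so we may assume $|F_k|=1$. Applying (\ref{poincare}) to $F_k\bar F_l$, we see that $(F_k)$ is a Cauchy sequence modulo multiplication by constants of modulus $1$. A limit $d$ of it contradicts (AP).

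b) {\it If $\Lambda\subset\hat A_1\setminus\{1\}$ is compact, then $\sup_\Lambda\|P_\chi^m\|\le\frac12$ for some $m$.} We have $\|P_\chi^m\psi\|_2\le\|P^m|\psi|\,\|_2\le\|\psi\|_1+\theta_m\|\psi\|_2$. Taking $\psi=P^m_\chi\varphi$, we get
$$\|P_\chi^{2m}\|\le\theta_m+\|P_{\chi'}^m\|+\|\chi(S_m)-\chi'(S_m)\|_2 .$$
By a), this proves the claim near each $\chi'\ne1$. We conclude by compactness, since $\|P^m_\chi\|$ is non increasing in $m$.

It remains to check $(H_1)$ for $\chi=e^{i\lambda\circ\iota_1}$ with $\|\lambda\|=|\chi|$ small.

c) Fix a small $\rho>0$. For $0<|\chi|\le\rho$ and $k=\lceil\rho/|\chi|\rceil$, the character $\chi^k$ stays in a compact set which avoids $1$. Let $m$ be given by b) for this set. The map $re^{it}\mapsto re^{ikt}$ is $k$-Lipschitz, preserves the modulus, and intertwines $\chi$ with $\chi^k$. So (\ref{energy}) gives
$$\tfrac12\le1-\|P^m_{\chi^k}\|\le k^2(1-\|P^m_\chi\|).$$
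Hence $\|P_\chi^n\|\le(1-c|\chi|^2)^{\lfloor n/m\rfloor}$, and $(\sqrt n)$ is admissible.

d) Suppose that the second assertion fails. Along a subsequence there are $\chi_n=e^{i\lambda_n\circ\iota_1}$ with $\eps/r_n\le\|\lambda_n\|\to0$ and $\|P^n_{\chi_n}\|\to1$. The closed subgroup $\{\lambda\in\fm_1^*:|\hat\gamma(\lambda)|=1\}$ contains no line, so it is discrete. Decreasing $\eps$, we may assume $|\hat\gamma(\lambda)|<1$ for $\|\lambda\|=\eps$.

Let $m\le n$ be the first index with $r_m\|\lambda_n\|\ge\eps$. Then $m\to\infty$, and along a further subsequence $r_m\lambda_n\to\lambda$ with $\|\lambda\|=\eps$. Lemma \ref{mixing}, applied to $\chi_n(S_m)$, gives $\|P^n_{\chi_n}\|\le\|P^m_{\chi_n}\|\to|\hat\gamma(\lambda)|<1$. This is a contradiction.
\end{proof}

\subsection{From characters to representations}

The next theorem uses neither (SG) nor any moment.

\begin{thm}\label{lift}
An admissible sequence satisfies $(H_j)$ for every $j$.
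\end{thm}

We begin with two observations. Let $\sigma$ be a representation which is trivial on $G_{l+1}$. Then $\sigma(G_l)$ commutes with $\sigma(G)$. Each vector $\vartheta$ has a spectral measure $M_\vartheta$ on $\hat A_l$, of mass $\|\vartheta\|^2$.

First, assume $(H_l)$, and let $\Omega$ be a Borel subset of $\{h\in\Lambda:|h|\ge\eps r_n^{-l}\}$. On the spectral subspace of $\Omega$, the representation $\sigma$ is a direct integral of representations lying over points of $\Omega$. Projecting on this subspace and using (\ref{energy}), we get, for $n$ large,
\begin{equation}\label{spectral}
\mathcal E_n^\sigma(F,F')\ge c\int_XM_{F(x)}(\Omega)\,d\nu(x),\qquad c=c(\Lambda,\eps).
\end{equation}

Secondly, consider a family of pairs $(\sigma,\vartheta)$ such that $\|\sigma(u)\vartheta-\vartheta\|\to0$ uniformly as $u\to e$ in $G_l$. Then the measures $M_\vartheta$ are uniformly tight. Indeed, if $k$ is a probability density on $A_l$ with small support, the set $\{|\hat k|\ge\frac12\}$ is compact, and its complement has measure at most $4\|\sigma(k)\vartheta-\vartheta\|^2$.

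\begin{proof}[Proof of Theorem \ref{lift}]
Let $j\ge2$ and assume $(H_1)$ and $(H_{j-1})$. We may divide by $G_{j+1}$, so that $G_j$ is central. Suppose that $(H_j)$ fails. Along a subsequence there are $\pi_n$ lying over $h_n$, with
$$|h_n|\ge\eps r_n^{-j},\qquad h_n\to h_\infty,\qquad\|P^n_{\pi_n}\|\to1.$$
We often omit the index $n$. Put $A=A_{j-1}$ and $\delta=1/10$. For $g\in G$ and $w\in G_{j-1}$, let $\beta(g,w)=h(wgw^{-1}g^{-1})$. This is a continuous bicharacter of $A_1\times A$, and
\begin{equation}\label{commut}
\pi(w)\pi(g)=\beta(g,w)\,\pi(g)\pi(w).
\end{equation}

\medskip
a) {\it Choice of a commutator.} Along a subsequence, there are $v_n\in G$, $a_n\in G_{j-1}$, and a compact neighborhood $U$ of $e$ in $G_{j-1}$, such that:

\begin{enumerate}
\item[(i)] $|\beta_n(v_n,a_n)-1|\ge1$;
\item[(ii)] $|\beta_n(v_n,w)-1|\le\delta$ and $|\beta_n(a_n,w)-1|\le\delta$ for $w\in U$;
\item[(iii)] $|\chi(v_n)-1|\le Cr_n|\chi|$ and $|y(a_n)-1|\le Cr_n^{j-1}|y|$ for $\chi\in\hat A_1$, $y\in\hat A$;
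\item[(iv)] the characters $\beta_n(\cdot,a_n)$ are equicontinuous.
\end{enumerate}

If $h_\infty\ne1$, then $\beta_\infty(v,a)\ne1$ for some $v,a$. Replacing $v$ by a power, we get $|\beta_\infty(v,a)-1|>1$. We take $v_n=v$, $a_n=a$ and $U$ small. Property (iii) follows from (\ref{char}).

If $h_\infty=1$, then $h_n=e^{i\lambda_n\circ\iota_j}$ with $\|\lambda_n\|=|h_n|\to0$. Since the commutators span $N_j/N_{j+1}$, along a subsequence there are fixed $v,a$ with $\beta_n(v,a)=e^{it_n}$ and $|t_n|\asymp|h_n|$. We take
$$v_n=v^{k_n},\quad a_n=a^{l_n},\qquad k_n=\lfloor|t_n|^{-1/j}\rfloor,\quad l_n=\lfloor3/(k_n|t_n|)\rfloor.$$
Then $k_nl_n|t_n|\to3$, which gives (i). We have $k_n\le Cr_n$ and $l_n\le Cr_n^{j-1}$, which gives (iii). Finally $k_n|h_n|\to0$ and $l_n|h_n|\to0$. So $\beta_n(v_n,\cdot)$, $\beta_n(a_n,\cdot)$ and $\beta_n(\cdot,a_n)$ tend to $1$ uniformly on compact sets, which gives (ii) and (iv).

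From now on $v,a$ stand for $v_n,a_n$. We put $b(g)=\sup_{w\in U}|\beta(g,w)-1|$. As the $h_n$ are equicontinuous, $b(g)\to0$ as $g\to e$, uniformly in $n$.

\medskip
b) {\it A windowed Fourier transform.} We shrink $U$ so that $\Re\, h_n\ge\frac12$ on $U^{-1}U\cap G_j$ for all $n$. We fix a non zero continuous $\psi\ge0$ on $G_{j-1}$, supported in $U$, and put
$$\Psi(w)=\kappa_n\int_{G_j}\psi(w\zeta)\,h(\zeta)\,d\zeta .$$
Then $\Psi(w\zeta)=\bar h(\zeta)\Psi(w)$ for $\zeta\in G_j$, and we choose $\kappa_n>0$ so that $\int_A|\Psi|^2=1$. For $w\in U$ the integral has modulus at least $\frac12\int\psi(w\zeta)\,d\zeta$. Hence $(\kappa_n)$ is bounded, and
$$\omega(u):=\sup_n\|\Psi(\cdot\,u^{-1})-\Psi\|_{L^2(A)}\longrightarrow0\quad\text{as $u\to e$ in }G_{j-1}.$$

For $\xi\in\mathcal H$, the vector $\Psi(w)\pi(w)\xi$ depends only on the class of $w$ in $A$. We define
$$\xi_y=\int_A\overline{y(w)}\,\Psi(w)\,\pi(w)\xi\,dw,\qquad y\in\hat A.$$
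By Plancherel's theorem, $J:\xi\mapsto(\xi_y)$ is an isometry from $\mathcal H$ into $L^2(\hat A,\mathcal H)$. Let $G$ act on functions on $\hat A$ by the translations $\tau(g)\Phi(y)=\Phi(y\,\overline{\beta(g,\cdot)})$. For $g\in G$ and $u\in G_{j-1}$ we have
\begin{gather}
J\pi(g)\xi=\tau(g)\,\pi(g)J\xi,\label{J1}\\
\|\tau(g)J\xi-J\xi\|\le b(g)\|\xi\|,\label{J2}\\
\int_{\hat A}\|(\pi(u)\xi)_y-y(u)\,\xi_y\|^2\,dy\le\omega(u)^2\|\xi\|^2.\label{J3}
\end{gather}
Indeed, (\ref{J1}) follows from (\ref{commut}). The differences in (\ref{J2}) and (\ref{J3}) are, up to the factor $y(u)$ in the second case, the Fourier transforms of $(\beta(g,w)-1)\Psi(w)\pi(w)\xi$ and of $(\Psi(wu^{-1})-\Psi(w))\pi(w)\xi$.

\medskip
c) {\it Two equivariant maps.} Let $T\xi=\xi\otimes\bar\xi/\|\xi\|$, viewed as a Hilbert--Schmidt operator of rank one, and $T0=0$. If $|\langle\xi,\xi'\rangle|=t\|\xi\|\|\xi'\|$, then
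$$\|T\xi-T\xi'\|^2=(\|\xi\|-\|\xi'\|)^2+2(1-t^2)\|\xi\|\|\xi'\|\le2\|\xi-\xi'\|^2.$$
Since $T\xi-T\xi'$ has rank at most $2$, its trace norm is at most $2\|\xi-\xi'\|$. We define
$$(\Theta\xi)(y)=T\xi_y,\qquad(\eta\xi)(y)=\tr(\pi(a)\,T\xi_y)=\frac{\langle\pi(a)\xi_y,\xi_y\rangle}{\|\xi_y\|}.$$
The maps $\Theta$ and $\eta$ take values in $L^2(\hat A,\mathcal H\otimes\bar{\mathcal H})$ and $L^2(\hat A)$. They are positively homogeneous, and Lipschitz with constants $\sqrt2$ and $2$. Moreover $\|\eta\xi\|\le\|\Theta\xi\|=\|\xi\|$. By (\ref{J1}) and (\ref{commut}),
\begin{equation}\label{equiv}
\begin{aligned}
\Theta(\pi(g)\xi)&=\sigma(g)\,\Theta\xi,&\quad\text{where }\ \sigma(g)&=\tau(g)\Ad\pi(g),\\
\eta(\pi(g)\xi)&=\sigma'(g)\,\eta\xi,&\quad\text{where }\ \sigma'(g)&=\beta(g,a)\,\tau(g).
\end{aligned}
\end{equation}
The representation $\sigma$ is trivial on $G_j$, and $\sigma'$ is trivial on $G_2$. So we have spectral measures $M_{\Theta\xi}$ on $\hat A$ and $M_{\eta\xi}$ on $\hat A_1$.

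Let $\|\xi\|=1$. The map $T$ is unchanged by scalars of modulus $1$. So (\ref{J3}) and (\ref{J2}) give
$$\|\sigma(u)\Theta\xi-\Theta\xi\|\le\sqrt2\,\omega(u),\qquad
\|\sigma'(g)\eta\xi-\eta\xi\|\le|\beta(g,a)-1|+2b(g).$$
By (iv) and the second observation, there are compact sets $\Lambda\subset\hat A$ and $\Lambda'\subset\hat A_1$, independent of $n$ and $\xi$, outside which $M_{\Theta\xi}$ and $M_{\eta\xi}$ have mass at most $\delta^2$. We put
$$\Omega=\{y\in\Lambda:|y(a)-1|\ge\delta\},\qquad\Omega'=\{\chi\in\Lambda':|\chi(v)-1|\ge\tfrac12\}.$$

\medskip
d) {\it For every $\xi\in\mathcal H$,}
\begin{equation}\label{key}
4M_{\Theta\xi}(\Omega)+M_{\eta\xi}(\Omega')\ge\tfrac12\|\xi\|^2 .
\end{equation}
We may assume $\|\xi\|=1$. For each $y$ we have
$$\|\Ad\pi(a)\,T\xi_y-T\xi_y\|^2=2\|\xi_y\|^2-2|(\eta\xi)(y)|^2.$$
By (\ref{J2}) and (ii), $\|\tau(a)\Theta\xi-\Theta\xi\|\le\sqrt2\,\delta$. Integrating in $y$, we obtain
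\begin{align*}
1-\|\eta\xi\|^2&=\tfrac12\|\Ad\pi(a)\,\Theta\xi-\Theta\xi\|^2\le\|\sigma(a)\Theta\xi-\Theta\xi\|^2+2\delta^2\\
&=\int|y(a)-1|^2\,dM_{\Theta\xi}(y)+2\delta^2\le4M_{\Theta\xi}(\Omega)+7\delta^2.
\end{align*}
On the other hand, again by (\ref{J2}) and (ii),
$$\int|\chi(v)-\beta(v,a)|^2\,dM_{\eta\xi}(\chi)=\|\tau(v)\eta\xi-\eta\xi\|^2\le4\delta^2.$$
By (i), the integrand is at least $\frac14$ where $|\chi(v)-1|<\frac12$. Hence $\|\eta\xi\|^2\le M_{\eta\xi}(\Omega')+17\delta^2$. Adding the two bounds gives (\ref{key}), since $24\delta^2<\frac12$.

\medskip
e) {\it Conclusion.} By (iii), $|y|\ge cr_n^{-(j-1)}$ on $\Omega$ and $|\chi|\ge cr_n^{-1}$ on $\Omega'$. So (\ref{spectral}) applies to $(\sigma,\Omega)$ and to $(\sigma',\Omega')$. Let $F,F'$ be unit vectors of $L^2(X,\mathcal H)$. Using (\ref{key}), then (\ref{equiv}) and the Lipschitz bounds, we get for $n$ large
$$\frac c2\le4\,\mathcal E_n^\sigma(\Theta F,\Theta F')+\mathcal E_n^{\sigma'}(\eta F,\eta F')\le12\,\mathcal E_n^\pi(F,F').$$
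By (\ref{energy}), this contradicts $\|P^n_{\pi_n}\|\to1$.
\end{proof}

\begin{cor}\label{decay}
Let $(r_n)$ be admissible and $\Lambda\subset\hat A_j$ compact. There are $b,c,C>0$ such that, for $n\ge1$ and $\pi$ lying over $h\in\Lambda$,
$$\|P_\pi^n\|\le C\exp\big(-c\,(r_n^j|h|)^b\big).$$
In particular, under (SG) and (AP), the spectral radius of $P_\pi$ is less than $1$ for every non trivial irreducible $\pi$.
\end{cor}

\begin{proof}
Let $n_0$ be the rank from which $(H_j)$ holds with $\eps=1$. We may assume $n\ge n_0$ and $r_n^j|h|\ge1$. Let $m\in[n_0,n]$ be minimal with $r_m^j|h|\ge1$. Then $r_m^j|h|\le C$, so $n/m\ge c(r_n^j|h|)^b$. We conclude with $\|P^n_\pi\|\le(1-c)^{\lfloor n/m\rfloor}$.

If $\pi$ is irreducible and non trivial, let $j$ be maximal such that $\pi$ is non trivial on $G_j$. By Schur's lemma, $\pi$ lies over some $h\ne1$ in $\hat A_j$.
\end{proof}

\section{Applications to limit theorems}\label{S3}

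In this section we assume (SG), the sequence $(r_n)$ is admissible, and $n'=\lfloor n/2\rfloor$. A {\it translate} of a function $f$ on $G$ is a function $z\mapsto f(uzt)$.

The operator $\tP$ is a contraction of every $L^q(X\times G)$. Its adjoint $\tP^*$ is the operator of the reversed process, whose steps have the law of $(x_1,g_1^{-1},x_0)$. The twisted operators of this process are the $P_\pi^*$, so it satisfies the same assumptions.

We argue by induction on the length of the central series, starting from the trivial group. We write $Z=G_s$ and $\bar G=G/Z$. The projected walk on $\bar G$ satisfies the same assumptions, with degree $\bar Q=Q-sd_s$. Convolution by a measure on $Z$ commutes with $\tP$ and with translations.

\subsection{Upper bounds}

\begin{prop}\label{upper}
Let $f\in C_c(G)$, $2\le q<\infty$ and $1/q+1/q'=1$. There is $C$ such that, for all translates $f_1$ of $f$, all $\varphi\in L^q(X)$ and $n\ge1$,
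$$\|\tP^n(\varphi\otimes f_1)\|_q\le C\,r_n^{-Q/q'}\|\varphi\|_q .$$
\end{prop}

\begin{proof}
This is clear for the trivial group, and for $n=1$. For $h\in\hat Z$ put $F^h(x,z)=\int_ZF(x,z\zeta)\bar h(\zeta)\,d\zeta$. Then $(\tP F)^h=\tP(F^h)$.

Consider the functions with $F(x,z\zeta)=h(\zeta)F(x,z)$, with the norm of $|F|$ in $L^q(X\times\bar G)$. For $q=2$, $\tP$ acts on them as $P_\pi$, where $\pi$ is the representation by right translations. This representation lies over $h$. For $q=\infty$, $\tP$ is a contraction. By the Riesz--Thorin theorem, the bound of Corollary \ref{decay} holds for our $q$, with another $c$.

We use this bound for $\tP^{n-n'}$. For the remaining factor, note that $|\tP^{n'}(\varphi\otimes f_1^h)|\le\tP^{n'}(|\varphi|\otimes\bar f_1)$, where $\bar f_1=\int_Z|f_1|(\cdot\,\zeta)\,d\zeta$ is a translate of a fixed element of $C_c(\bar G)$. So the induction hypothesis applies to it.

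Let $k\in L^1(Z)$, with $\hat k$ supported in a compact set $\Lambda$. We have $(f_1*k)^h=\hat k(h)f_1^h$. The Hausdorff--Young inequality on $Z$ and Minkowski's inequality give $\|F\|_q\le(\int\|F^h\|_q^{q'}dh)^{1/q'}$. Therefore
\begin{equation}\label{band}
\|\tP^n(\varphi\otimes(f_1*k))\|_q\le Cr_n^{-\bar Q/q'}\|\varphi\|_q
\Big(\int_\Lambda|\hat k(h)|^{q'}e^{-c(r_n^s|h|)^b}dh\Big)^{1/q'},
\end{equation}
where the constants depend on $k$ only through $\Lambda$. By (\ref{char}) and a dyadic decomposition,
\begin{equation}\label{integral}
\int_\Lambda(1+r_n^s|h|)^2\,e^{-c(r_n^s|h|)^b}\,dh\le Cr_n^{-sd_s}.
\end{equation}

Now let $k$ be the squared modulus of the inverse Fourier transform of the indicator of a compact neighborhood of $1$ in $\hat Z$. It is continuous, integrable and positive at $e$, and $\hat k$ has compact support. Hence $|f|\le f_0*k$ for some $f_0\ge0$ in $C_c(G)$. Since $\tP$ is positive, (\ref{band}) for $f_0$ and (\ref{integral}) give the result.
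\end{proof}

For $k,f\in C_c(G)$ and $u\in G$, we have the identity
$$\E\,[\alpha(x_0)\varphi(x_n)\,(k*f)(uS_n)]=\iint\alpha(x)\,k(uz^{-1})\,\tP^n(\varphi\otimes f)(x,z)\,d\nu(x)\,dz.$$
We move $\tP^{n-n'}$ to the other side and apply Proposition \ref{upper} to $\tP^*$. For every translate $k_1$ of $k$, this gives
\begin{equation}\label{dual}
|\E\,[\alpha(x_0)\varphi(x_n)\,(k_1*f)(uS_n)]|\le C_k\,r_n^{-Q/2}\|\alpha\|_2\,\|\tP^{n'}(\varphi\otimes f)\|_2 .
\end{equation}
The indicator of a compact set $K$ is dominated by a convolution $k*f_0$. So, for $f$ supported in $K$ and all $u,t\in G$,
\begin{equation}\label{conc}
|\E\,[\alpha(x_0)\varphi(x_n)f(uS_nt)]|\le C_K\,r_n^{-Q}\|f\|_\infty\|\alpha\|_2\|\varphi\|_2 .
\end{equation}

\subsection{Loss of memory}

\begin{prop}\label{memory}
Assume in addition that $(|S_n|/r_n)$ is tight. Let $\varphi,\varphi'\in L^\infty(X)$ and $f,f'\in C_c(G)$ satisfy $\nu(\varphi)\int f=\nu(\varphi')\int f'$. Let
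$$F=\varphi\otimes f_1-\varphi'\otimes f_1',$$
where $f_1,f_1'$ are translates of $f,f'$ supported in $B(\rho)$. As $n\to\infty$ and $\rho/r_n\to0$, we have, uniformly in the translates,
$$\|\tP^nF\|_1\to0,\qquad r_n^{Q/2}\|\tP^nF\|_2\to0.$$
\end{prop}

\begin{proof}
The second limit follows from the first, from Proposition \ref{upper} with $q=4$, and from $\|\cdot\|_2\le\|\cdot\|_1^{1/3}\|\cdot\|_4^{2/3}$. For the trivial group, the first limit is given by (SG).

For the induction step we take a sequence of data with $n\to\infty$ and $\rho=o(r_n)$. Let $m$ be the first index with $r_m\ge\sqrt{(1+\rho)r_n}$, and let $R=\sqrt{r_mr_n}$. Then $m\le n$, $m\to\infty$ and
$$\rho=o(r_m),\qquad r_m=o(R),\qquad R=o(r_n).$$
Let $\kappa$ be the normalized Haar measure of $Z\cap B(R)$. We will use that, by (\ref{triangle}), for $\psi\in L^1(G)$ supported in $B(r_l)$ and for $M,l$ large,
\begin{equation}\label{tail}
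\iint_{|z|>Mr_l}|\tP^l(\varphi\otimes\psi)|\le\|\varphi\|_\infty\|\psi\|_1\,\PP(|S_l|>cMr_l).
\end{equation}

a) {\it We have $\|\tP^n(F-F*\kappa)\|_1\to0$.} We treat each term of $F$ separately. The functions $k$ with $\hat k$ compactly supported are dense in $L^1(Z)$. So we can fix one for which $\|f_1-f_1*k\|_1=\|f-f*k\|_1$ is as small as we wish. It is therefore enough to consider $\varphi\otimes\psi$, with $\psi=f_1*(k-k*\kappa)$.

By (\ref{char}), $|1-\hat\kappa(h)|\le(2+R^s)|h|=o(1)\,r_n^s|h|$. So (\ref{band}) and (\ref{integral}) give $\|\tP^n(\varphi\otimes\psi)\|_2=o(r_n^{-Q/2})$. By the Cauchy--Schwarz inequality, the $L^1$ norm on $X\times B(Mr_n)$ tends to $0$ for each $M$. The function $\psi$ is bounded in $L^1$, and its mass outside $B(r_n)$ tends to $0$. Hence the rest is controlled by (\ref{tail}) and tightness.

b) {\it We have $\|\tP^n(F*\kappa)\|_1\to0$.} Put $H=\tP^mF$. It is enough to show that $\|H*\kappa\|_1\to0$. By the induction hypothesis, $\int_ZH(x,z\zeta)\,d\zeta$ tends to $0$ in $L^1(X\times\bar G)$.

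Given $\eps>0$, (\ref{tail}) provides $M$ such that $H'=H1_{B(Mr_m)}$ satisfies $\|H-H'\|_1\le\eps$. Two points of $B(Mr_m)$ in the same coset of $Z$ differ by some $\zeta\in Z$ with $|\zeta|\le CMr_m=o(R)$. The measure of $Z\cap B(R)=\{\zeta:\|\iota\zeta\|\le R^s\}$ is equivalent to $cR^{sd_s}$. So translation by such a $\zeta$ changes $\kappa$ by $o(1)$ in total variation, uniformly. On each coset we obtain
$$\int_Z|H'*\kappa|(x,z\zeta)\,d\zeta\le\Big|\int_ZH'(x,z\zeta)\,d\zeta\Big|+o(1)\int_Z|H'|(x,z\zeta)\,d\zeta .$$
Integration over $X\times\bar G$ gives $\limsup\|H*\kappa\|_1\le2\eps$.
\end{proof}

\subsection{Proof of Theorem \ref{main}}

1) By Proposition \ref{abelian}, (\ref{conc}) holds with $r_n=\sqrt n$. Transience for $Q\ge3$ follows from the Borel--Cantelli lemma.

\medskip
2a) The sequence $(r_n)$ is admissible by Proposition \ref{abelian}, and $(|S_n|/r_n)$ is tight. By (\ref{conc}) and linearity, we may assume that $\varphi$ is bounded, $f\ge0$ and $\int f=1$. Put
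$$f^t(z)=f(tzt^{-1}),\qquad I_n(f,u)=r_n^Q\,\E\,[\alpha(x_0)\varphi(x_n)f(u^{-1}S_n)].$$
The quantity to be estimated is $I_n(f^t,ut)$, and we rename $ut$ as $u$. Below, suprema are taken over $u\in G$ and $|t|\le r_n^{1+1/s}$. By (\ref{triangle}), $f^t$ is supported in a ball of radius $O(r_n^{1-1/s^2})=o(r_n)$.

Let $\Phi_\eps\in C_c(\fn)$ be a probability density supported in $\{|\xi|\le\eps\}$. Let $\Phi_{\eps,n}$ be the probability density on $G$ proportional to $\Phi_\eps([z]_n)$. For $n$ large, $\Phi_{\eps,n}*f$ is an average of translates of $f$ supported in $B(C\eps r_n)$. Proposition \ref{memory} gives
$$\lim_{\eps\to0}\limsup_n\ \sup\ r_n^{Q/2}\,\|\tP^{n'}(\varphi\otimes(f^t-\Phi_{\eps,n}*f))\|_2=0.$$
Let $k\in C_c(G)$ be a probability density. Since $k^t*f^t=(k*f)^t$, we get from (\ref{dual})
$$\lim_{\eps\to0}\limsup_n\ \sup\ |I_n((k*f)^t,u)-I_n(k^t*\Phi_{\eps,n}*f,u)|=0.$$
By (\ref{conc}), the first term is within $C\|f-k*f\|_\infty$ of $I_n(f^t,u)$. This is arbitrarily small when $k$ has small support. For the second term, (\ref{graded})--(\ref{haar}) show that
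$$r_n^Q\,(k^t*\Phi_{\eps,n}*f)(z)-\Phi_\eps([z]_n)\longrightarrow0,$$
uniformly in $z$ and $t$. Therefore
\begin{equation}\label{macro}
\lim_{\eps\to0}\limsup_n\ \sup\ \big|I_n(f^t,u)-\E\,[\alpha(x_0)\varphi(x_n)\Phi_\eps([u^{-1}S_n]_n)]\big|=0.
\end{equation}

Let $p_\eps(\xi)=\int\Phi_\eps(\xi^{-1}\circ\xi')\,d\gamma(\xi')$, which belongs to $C_0(\fn)$. We claim that the expectation in (\ref{macro}) is $\nu(\alpha)\nu(\varphi)p_\eps([u]_n)+o(1)$, uniformly in $u$. It suffices to test sequences $(u_n)$ such that $[u_n]_n$ tends to some $\xi$ or to infinity. In the first case, Lemma \ref{mixing} applies, because $[S_n]_n-[g_{k+1}\cdots g_{n-k}]_n\to0$ in probability for each fixed $k$, by (\ref{graded}). In the second case, $\Phi_\eps([u_n^{-1}S_n]_n)\to0$ in probability, and the lemma applies with $U_{n,k}=0$. This proves the claim.

Every point of $\fn$ is the limit of a sequence $[u_n]_n$. So (\ref{macro}), with $\alpha=\varphi=1$ and $t=e$, shows that $(p_\eps)$ is uniformly Cauchy as $\eps\to0$. Its limit $p\in C_0(\fn)$ is a density of $\gamma$, since $p_\eps\,d\xi\to\gamma$ weakly. Now (\ref{macro}) gives 2a).

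\medskip
2b) The product of $n$ increments of the reversed process has the law of $S_n^{-1}$, so Proposition \ref{memory} applies to $\tP^*$. For $F=\varphi\otimes f-\varphi'\otimes f'$ as in that proposition, we get $\iint HF=\iint H\,\tP^{*n}F\to0$. Hence $H$ is constant.

\medskip
3a) We combine Gordin's martingale decomposition with the convergence of stochastic integrals. For independent increments see \cite{CR78}, \cite{BB1}.

By centering and (SG), there is $w\in L^2(X,\fm_1)$ with $(I-P)w(x)=\E_x(\iota g_1)^{(1)}$. We put, in the group $N$,
$$\xi_k=w(x_{k-1})^{-1}\cdot\iota g_k\cdot w(x_k).$$
This sequence is stationary and ergodic, $\E|\xi_1|^2<\infty$, and the $\xi_k^{(1)}$ are martingale differences. Their covariance $\Sigma$ is non degenerate. Indeed, if $\lambda(\xi_1^{(1)})=0$ a.s.\ for a small $\lambda\ne0$, then $\chi=e^{i\lambda\circ\iota_1}$ and $d=e^{i\lambda\circ w}$ contradict (AP). Let $E_0=\E\,\xi_1^{(2)}$, and write $\Sigma=\sum_aE_a\otimes E_a$. By (\ref{graded}), it is enough to study $\delta_{1/\sqrt n}(\xi_1\cdots\xi_n)$.

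Let $\mathcal T$ be the tensor algebra of $\fn$, graded by giving $\fm_j$ the degree $j$, and truncated above degree $s$. The $\delta_r$ extend to automorphisms of $\mathcal T$. For $0\le t\le1$ we put, in $\mathcal T$,
$$V_n(t)=\sum_{k\le nt}\big(\exp(\delta_{1/\sqrt n}\,\xi_k)-1\big),\qquad Y_n(t)=\prod_{k\le nt}\exp(\delta_{1/\sqrt n}\,\xi_k),$$
so that $Y_n(t)=1+\int_0^tY_n(t'-)\,dV_n(t')$.

The part of degree $1$ of $V_n$ is an $L^2$-bounded martingale. By the Billingsley--Ibragimov theorem, it converges in law to a Brownian motion $W$ with covariance $\Sigma$. The part of degree $2$ has its total variation bounded in $L^1$, and converges uniformly to $t(E_0+\Sigma/2)$ by the ergodic theorem. The part of degree $j\ge3$ has total variation at most
$$C\big(\max_{k\le n}|\xi_k|/\sqrt n\big)^{j-2}\ \frac1n\sum_{k\le n}|\xi_k|^2,$$
which tends to $0$ in probability.

We now use the following theorem (\cite{JMP89}, \cite{KP91}). Let $V_n$ be the sum of an $L^2$-bounded martingale and of an adapted process with tight total variation. If $H_n$ is adapted and $(H_n,V_n)\to(H,V)$ in law in the Skorokhod space, then $\int H_{n}(t-)\,dV_n\to\int H(t-)\,dV$ in law, jointly with $(H_n,V_n)$. Applied degree by degree, it shows that $Y_n(1)\to Y(1)$ in law, where $Y$ solves the Stratonovich equation $dY=Y(dW+E_0\,dt)$, $Y(0)=1$.

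Let $\mathcal L$ be the Lie algebra generated by $\fn$ in $\mathcal T$. The identity of $\fn$ extends to a homomorphism $\mathrm{ev}:\mathcal L\to\fn$, which maps the elements of degree $j$ into $\fn_j$. So $\delta_{1/r}\,\mathrm{ev}\,\delta_r$ converges, as $r\to\infty$, to a homomorphism $\mathrm{ev}_\infty$ onto the Lie algebra of $(\fn,\circ)$. By the Campbell--Hausdorff formula,
$$\delta_{1/\sqrt n}(\xi_1\cdots\xi_n)=(\delta_{1/\sqrt n}\,\mathrm{ev}\,\delta_{\sqrt n})(\log Y_n(1))\longrightarrow\mathrm{ev}_\infty(\log Y(1))$$
in law. The limit is the announced diffusion at time $1$.

\medskip
3b) If $Q\le2$, then $N$ is abelian and $p$ is Gaussian, so $p(0)>0$. Let $f\ge0$ be non zero and let $z\in G$. By 2a), $\sum_n\tP^n(1\otimes f)(x,z)$ has an infinite integral over every subset of $X$ of positive measure. Hence it is infinite a.e., and $\tP$ is conservative by Hopf's criterion. Finally, a conservative Markov operator with a $\sigma$-finite invariant measure and no non constant bounded harmonic function has a conservative and ergodic shift (\cite{HR53}, \cite{Fo69}). We conclude with 2b). \qed

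\section{Examples}\label{S4}

\subsection{Group actions and coverings}

Property (SG) concerns only the chain on $X$. Property (AP) and the centering concern only the projection of the increments on $G/G_2$. Take any centered $\R^d$-valued displacement with (SG) and (AP), such as those of Section 4 of \cite{CG11}. Then Theorem \ref{main} applies to every measurable lift of it, with a second moment, to a nilpotent group with $G/G_2=\R^d$.

We can also replace the abelian coverings of \cite{CG11}, Proposition 4.5, by nilpotent ones. Let $L$ be a connected simple Lie group of real rank one with finite center. Let $\Delta$ be a cocompact lattice in $L$, and $\Delta'$ a normal subgroup such that $G=\Delta/\Delta'$ is nilpotent. Let $\mu$ be a symmetric probability measure on $L$ whose support is finite, contains $e$, and generates a subgroup with non amenable closure.

A relatively compact fundamental domain identifies $L/\Delta'$ with $X\times G$, where $X=L/\Delta$. The increments are bounded, and they are centered by symmetry. The proof of the quoted proposition gives (SG). It also shows that $P_\chi$ has spectral radius less than $1$, using only that $\chi$ is a non trivial character of $\Delta$. So (AP) holds. Hence there is $c>0$ such that, for $F,F'\in L^2(L/\Delta')$ with compact support,
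$$\lim_n n^{Q/2}\iint F(y)\,F'(ay)\,d\mu^{*n}(a)\,dy=c\int F\int F'.$$

\subsection{A walk with drift}

It is natural to ask whether the centering can be removed from part 3) of Theorem \ref{main}. Consider i.i.d.\ increments on a simply connected group with Lie algebra $\mathfrak g$, and let $v$ represent their mean in the abelianization. Following \cite{BB1}, put
$$\mathfrak g^{(0)}=\mathfrak g^{(1)}=\mathfrak g,\qquad
\mathfrak g^{(j+1)}=[\mathfrak g,\mathfrak g^{(j)}]+[v,\mathfrak g^{(j-1)}],\qquad
D=\sum_{j\ge1}\dim\mathfrak g^{(j)}.$$
Under a second moment, $S_n\exp(-nv)$ satisfies a central limit theorem at a scale of volume $n^{D/2}$ \cite{BB1}. The local theorem is proved in \cite{BB2} under a moment of order greater than $D+2$. No order independent of the group is sufficient.

\begin{prop}
For every $\ell\ge2$ there are a simply connected nilpotent group of class $4$, a compact subset $K$ and i.i.d.\ increments with (AP) and $\E|g_1|^\ell<\infty$, such that
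$$\limsup_n\ n^{D/2}\,\PP(S_n\exp(-nv)\in K)=\infty.$$
\end{prop}

\begin{proof}
a) {\it The group.} Let $\mathcal A=\R[U,V]/(U^2-V^3,\,UV^2,\,V^4)$. A basis is $1,V,U,V^2,UV,V^3$, and all monomials of degree $4$ vanish. Fix $d>40(\ell+1)$. Let $G=\mathcal A^d\rtimes\R^2$, with the law
$$(w;a,b)(w';a',b')=(w+e^{aU+bV}w';\,a+a',\,b+b').$$
For $v=(0;1,0)$, the six basis vectors have weights $1,2,3,3,4,5$ in the filtration $(\mathfrak g^{(j)})$. So $D=2+18d$.

b) {\it The law.} For $j\ge1$ let $q_j=2^{j!}$ and $T_j=q_{j+1}^2$. Put $\beta=\sum_{j\text{ odd}}1/q_j$ and $\beta'=\sum_{j\text{ even}}1/q_j$. We take the following independent variables. Each of $y^1,\dots,y^d,\xi,\xi'$ is the difference of two independent variables uniform on $\{0,1,\beta'\}$. The variable $\kappa\in\{0,1\}$ has mean $\beta$. The variable $\tau$ takes each value $\pm T_j$, for $j$ even, with probability $T_j^{-\ell-1}$, and is $0$ otherwise. The increment is $(y;a,b)$, where
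$$y=(y^1,\dots,y^d)\in\R^d\subset\mathcal A^d,\qquad a=1+\xi,\qquad b=\beta a-\kappa+\xi'+\tau.$$
It has a moment of order $\ell$ and mean $v$. It satisfies (AP), since $\beta'$ is irrational.

c) {\it An event.} Let $j$ be even and large. Put $q=q_j$, $\eps=1/q_{j+1}$, $T=T_j=\eps^{-2}$ and $n=\lfloor\eps^{-1/5}\rfloor$, so that $q=n^{o(1)}$. We consider $n+2$ steps, and require the first to be $(0;0,-T)$ and the last to be $(0;0,T)$. This has probability at least $cn^{-20(\ell+1)}$. Number the other steps $(y_k;a_k,b_k)$, $0\le k<n$, and put $A_k=\sum_{l<k}a_l$, $B_k=\sum_{l<k}b_l$. Then
$$S_{n+2}=(e^{-TV}w;A_n,B_n),\qquad w=\sum_{k<n}e^{A_kU+B_kV}y_k.$$
We also require
$$|A_n-n|\le1,\qquad|B_n|\le1,\qquad\max_k|\tau_k|\le q,\qquad\max_k|B_k|\le q^2\sqrt n.$$
The first two conditions have probability at least $c/n$, by the local limit theorem in $\R^2$. The last two fail with probability $o(1/n)$, by a union bound and Hoeffding's inequality for the variables with $\tau$ truncated at $q$. We condition on all the variables except the $y_k$.

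In the formula for $w$, we replace $\beta'$ by its partial sum up to the index $j$, and $\beta$ by its partial sum up to the index $j+1$. These numbers change by $O(\eps^{j+2})$, so $e^{-TV}w$ changes by $O(\eps^{j-C})=o(1)$. After this replacement, $y_k\in q^{-1}\Z^d$, $A_k\in q^{-1}\Z$ and $B_k=B_k'+\eps A_k$, with $B'_k\in q^{-2}\Z$ and $|B'_k|\le Cq^2\sqrt n$. Thus
$$w=\sum_{i+l\le3}\frac{(U+\eps V)^iV^l}{i!\,l!}\,M_{il},\qquad M_{il}=\sum_kA_k^i\,(B'_k)^l\,y_k\in q^{-7}\Z^d.$$

We finally require $M_{00}=M_{01}=M_{02}=M_{03}=M_{10}=M_{11}=0$. The vector formed by these six sums is the difference of two i.i.d.\ vectors. The coordinates of index $(i,l)$ have standard deviation at most $n^{(2i+l+1)/2+o(1)}$, and the six values of $2i+l+1$ add up to $17$. By Chebyshev's inequality, each of the two vectors lies with probability at least $\frac12$ in a set of $n^{17d/2+o(1)}$ points. By the Cauchy--Schwarz inequality, they are equal with probability at least $n^{-17d/2-o(1)}$.

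d) {\it Conclusion.} We have $(U+\eps V)^iV^{3-i}=\eps^iV^3$ for $0\le i\le3$, and $M_{il}=O(n^4)$. So on our event
$$w=\tfrac12(U+\eps V)^2M_{20}+O(\eps n^4)\,V^3.$$
Since $T\eps^2=1$ and $U^2=V^3$,
$$e^{-TV}(U+\eps V)^2=(U+\eps V)^2-V^3=2\eps UV+\eps^2V^2.$$
Hence $e^{-TV}w=O(\eps n^4)=o(1)$, and $S_{n+2}\exp(-(n+2)v)$ lies in a fixed compact set. The event has probability at least
$$n^{-20(\ell+1)-1-17d/2-o(1)}=n^{-D/2}\,n^{d/2-20(\ell+1)-o(1)}.$$
The last factor tends to infinity, by the choice of $d$.
\end{proof}

\section{Questions}

1) Under (SG) and (AP), does the local limit theorem hold for a walk with drift and bounded increments? For independent increments on simply connected groups, this is proved in \cite{BB2}.

2) Does Theorem \ref{main} extend to all locally compact groups of polynomial growth, with a suitable aperiodicity condition? Our proof uses central characters at each step. It does not apply to a motion group unless the rotation part can be included in a chain with (SG), as in \cite{CG11}, Section 4.4.

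\begin{thebibliography}{CKSWZ}

\bibitem[Al02]{Al02} G. Alexopoulos, Random walks on discrete groups of polynomial volume growth, Ann. Probab. 30 (2002), 723--801.

\bibitem[BB23a]{BB1} T. B\'enard, E. Breuillard, The central limit theorem on nilpotent Lie groups, arXiv:2302.06024.

\bibitem[BB23b]{BB2} T. B\'enard, E. Breuillard, Local limit theorems for random walks on nilpotent Lie groups, arXiv:2304.14551.

\bibitem[Br05]{Br05} E. Breuillard, Local limit theorems and equidistribution of random walks on the Heisenberg group, Geom. Funct. Anal. 15 (2005).

\bibitem[Br14]{Br14} E. Breuillard, Geometry of locally compact groups of polynomial growth and shape of large balls, Groups Geom. Dyn. 8 (2014).

\bibitem[CKSWZ]{CKSWZ} Z.-Q. Chen, T. Kumagai, L. Saloff-Coste, J. Wang, T. Zheng, Limit theorems for some long range random walks on torsion free nilpotent groups, arXiv:2207.11371.

\bibitem[CG11]{CG11} J.-P. Conze, Y. Guivarc'h, Ergodicity of group actions and spectral gap, applications to random walks and Markov shifts, arXiv:1106.3248.

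\bibitem[CR78]{CR78} P. Cr\'epel, A. Raugi, Th\'eor\`eme central limite sur les groupes nilpotents, Ann. Inst. H. Poincar\'e B 14 (1978).

\bibitem[DH15]{DH15} P. Diaconis, R. Hough, Random walk on unipotent matrix groups, arXiv:1512.06304.

\bibitem[Es68]{Es68} C.-G. Esseen, On the concentration function of a sum of independent random variables, Z. Wahrsch. Verw. Gebiete 9 (1968).

\bibitem[FHL12]{FHL12} D. Ferr\'e, L. Herv\'e, J. Ledoux, Limit theorems for stationary Markov processes with $L^2$-spectral gap, arXiv:1201.4579.

\bibitem[Fo69]{Fo69} S. R. Foguel, The ergodic theory of Markov processes, Van Nostrand, 1969.

\bibitem[GT26]{GT26} J. Gomez, D. Terhesiu, On multidimensional infinite dihedral group extensions of Gibbs Markov maps, arXiv:2601.08961.

\bibitem[Gu73]{Gu73} Y. Guivarc'h, Croissance polynomiale et p\'eriodes des fonctions harmoniques, Bull. Soc. Math. France 101 (1973).

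\bibitem[HR53]{HR53} T. E. Harris, H. Robbins, Ergodic theory of Markov chains admitting an infinite invariant measure, Proc. Nat. Acad. Sci. USA 39 (1953).

\bibitem[HP10]{HP10} L. Herv\'e, F. P\`ene, The Nagaev--Guivarc'h method via the Keller--Liverani theorem, Bull. Soc. Math. France 138 (2010).

\bibitem[Ho19]{Ho19} R. Hough, The local limit theorem on nilpotent Lie groups, Probab. Theory Related Fields 174 (2019), 761--786.

\bibitem[JMP89]{JMP89} A. Jakubowski, J. M\'emin, G. Pag\`es, Convergence en loi des suites d'int\'egrales stochastiques sur l'espace $D^1$ de Skorokhod, Probab. Theory Related Fields 81 (1989).

\bibitem[Ka26]{Ka26} A. Katsuda, Heat kernel and closed geodesic asymptotics for nilpotent coverings, arXiv:2607.13890.

\bibitem[KP91]{KP91} T. Kurtz, P. Protter, Weak limit theorems for stochastic integrals and stochastic differential equations, Ann. Probab. 19 (1991).

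\bibitem[Pa69]{Pa69} W. Parry, Ergodic properties of affine transformations and flows on nilmanifolds, Amer. J. Math. 91 (1969).

\bibitem[St65]{St65} C. Stone, A local limit theorem for nonlattice multi-dimensional distribution functions, Ann. Math. Statist. 36 (1965).

\end{thebibliography}

\end{document}
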